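\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
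\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

\title{Curves passing through a random Galois orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15, 11G25; Secondary 13D02, 14H51, 60B20}
\keywords{finite field, Galois orbit, random matrix, Hilbert function, free resolution, theta divisor}

\begin{document}

\begin{abstract}
Let $m=\binom{n+d}{n}$. Asgarli, Love, and Yip conjectured that the proportion of points of $\bP^n(\F_{q^m})$ lying on no degree $d$ hypersurface over $\F_q$ tends to $\prod_{i\geq1}(1-q^{-i})$ when $n$ and $d$ both grow. We prove that this limit is already attained in the plane, where $n=2$ is fixed and the Lang--Weil estimate gives only the first moment. More generally, on a rational surface over $\F_q$ with a polarization of negative canonical degree, the dimension of the linear system through a random closed point follows the law of the kernel of a large random matrix. The proof obtains the Stein equation of this law from adjunction. As applications, we find the limiting statistics of the minimal free resolution of a random Galois orbit in the plane, and the average density of the theta divisor in the Jacobian of a smooth plane curve.
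\end{abstract}

\maketitle

\section{Introduction}

We fix a prime power $q$ for the whole paper. Unless another field is named, varieties, subschemes, and line bundles are defined over $\F_q$. A random element of a finite set is uniformly distributed. We write
\[
\eta_j=\prod_{i=1}^{j}(1-q^{-i}),\qquad \eta=\prod_{i=1}^{\infty}(1-q^{-i}).
\]

Let $m=\binom{n+d}{n}$. The degree $d$ forms over $\F_q$ that vanish at a point $P\in\bP^n(\F_{q^r})$ make up a vector space of dimension at least $\max(m-r,0)$. Equality says that the $r$ conjugates of $P$ behave like general points. Let $\mu(q,n,d,r)$ be the proportion of $P$ for which equality holds. The following result is due to Asgarli, Ghioca, and Reichstein \cite{AGR24} when $r=m$ and $q>2$, and to Asgarli, Love, and Yip \cite{ALY25} in general.

\begin{theorem}[Asgarli--Ghioca--Reichstein, Asgarli--Love--Yip]
For all $n,d,r\geq1$ we have $\mu(q,n,d,r)>0$.
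\end{theorem}

How large is this proportion? When $r=m$, evaluation at $P$ is a square matrix over $\F_q$, and a large random square matrix is invertible with probability close to $\eta$. Accordingly, \cite[Conjecture 8.2]{ALY25} predicts that $\mu(q,n,d,m)\to\eta$ as $n,d\to\infty$. The experiment reported there, with $(q,n,d)=(2,2,6)$, suggests that the dimension need not grow at all. We prove that this is so.

\begin{theorem}\label{thm:plane}
Let $m=\binom{d+2}{2}$. For every integer $u$,
\[
\lim_{d\to\infty}\mu(q,2,d,m-u)=\prod_{i>|u|}(1-q^{-i}).
\]
In particular, $\mu(q,2,d,m)\to\eta$.
\end{theorem}

The plane is the first case in which this can hold, since $\mu(q,1,d,m)\to1$. Small dimension is also an obstacle to the natural approach. The $k$-th moment of the number of hypersurfaces through $P$ is a sum of point counts on intersections of $k$ hypersurfaces, and the Lang--Weil estimate evaluates such counts only for $k<n$. The proof in \cite[Section 6]{ALY25} uses $k\leq3$ with $n$ large. In the plane, only $k=1$ is available. Our method is specific to dimension two, and we make no claim about $n\geq3$.

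Theorem~\ref{thm:plane} is a special case of a statement about the whole distribution, on a large class of surfaces. For $a,b\geq0$ put
\[
\pi(a,b)=\frac{\eta\,q^{-ab}}{\eta_a\eta_b},
\]
and put $\pi(a,b)=0$ if $a$ or $b$ is negative. Then $\pi_u(a):=\pi(a,a-u)$ is a probability distribution on $\ZZ_{\geq0}$. It is the limit, as $N\to\infty$, of the law of the dimension of the kernel of a random linear map $\F_q^{N+u}\to\F_q^N$; see \cite{FG15}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective geometrically rational surface over $\F_q$ with canonical class $K$. Let $H$ be an ample divisor with $K\cdot H<0$, and let $D$ be any divisor. Put $L=D+dH$ and $m=h^0(L)$. If $P$ is a random closed point of $X$ of degree $r$, then
\[
\sum_{a\geq0}\Bigl|\Pr\bigl(h^0(I_P\otimes L)=a\bigr)-\pi_{m-r}(a)\Bigr|\longrightarrow0\qquad\text{as }d\to\infty,
\]
uniformly over all $r$ for which such points exist.
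\end{theorem}

The hypothesis $K\cdot H<0$ holds for every ample divisor on a del Pezzo surface or a smooth toric surface. It holds for some ample divisor on every geometrically rational surface.

\subsection{Applications to free resolutions and theta divisors}

General position in the plane has a finer meaning, expressed by syzygies. Let $\cS=\F_q[x_0,x_1,x_2]$, and write $r=\binom{t+1}{2}+s$ with $0\leq s\leq t$. A finite subscheme of degree $r$ has the Hilbert function of $r$ general points if and only if its homogeneous ideal has a minimal resolution of the form
\begin{equation}\label{eq:res}
\cS(-t-1)^{b}\oplus\cS(-t-2)^{s}\longrightarrow\cS(-t)^{t+1-s}\oplus\cS(-t-1)^{a},\qquad b-a=t-2s.
\end{equation}
Gaeta \cite{G51} showed that $ab=0$ for general points; see also \cite[Chapter 3]{E05}.

\begin{theorem}\label{thm:betti}
Let $P$ be a random closed point of $\bP^2$ of degree $r$, and let $r\to\infty$.
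\begin{enumerate}[(a)]
\item The total variation distance between the laws of the graded Betti numbers of $P$ and of a random finite subscheme of degree $r$ tends to $0$.
\item The probability that $P$ has the resolution \eqref{eq:res} is
\[
\frac{\eta^2}{\eta_s\,\eta_{t+1-s}}\,\pi(a,b)+o(1),
\]
uniformly in $a,b\geq0$ with $b-a=t-2s$.
\end{enumerate}
\end{theorem}

Thus $P$ has the Betti numbers of general points with probability $\eta^3/(\eta_s\eta_{t+1-s}\eta_{|t-2s|})+o(1)$. At most one of the three indices can stay bounded, so this is at least $\eta-o(1)$. In particular, Gaeta's resolution is realized by a single Galois orbit in every sufficiently large degree.

The proof of Theorem~\ref{thm:main} also determines the Brill--Noether statistics of plane curves.

\begin{theorem}\label{thm:theta}
Fix $\chi\in\ZZ$. Let $C$ be a random smooth plane curve of degree $d$ and genus $g$, and let $A$ be a random line bundle on $C$ of degree $g-1+\chi$. As $d\to\infty$, the law of $h^0(C,A)$ tends to $\pi_\chi$.
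\end{theorem}

For $\chi=0$, this says that the theta divisor contains on average a proportion $1-\eta+o(1)$ of the rational points of $\Pic^{g-1}(C)$. Earlier work of this kind includes the equidistribution theorem of Shende and Tsimerman \cite{ST17} for hyperelliptic curves, where the limit law is different, and the upper bounds of Khuri-Makdisi \cite{KM16} for arbitrary curves.

\subsection{Proof outline of Theorem~\ref{thm:main}}

Let $Z$ be a finite subscheme for which $I_Z\otimes L$ has $(h^0,h^1)=(a,b)$. Choose a section of $I_Z\otimes L$, defining a curve $C$. The sheaf $M=I_{Z/C}\otimes L$ has $(h^0,h^1)=(a-1,b)$. Next choose a nonzero map $M\to\omega_C$. Its image is $I_{Z'/C}\otimes\omega_C$ for a new subscheme $Z'$, and $I_{Z'}\otimes(K+L)$ has $(h^0,h^1)=(a-1,b-1)$. There are $q^a-1$ ways to make the first choice and $q^b-1$ ways to make the second. This matches the identity
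\begin{equation}\label{eq:stein}
(q^a-1)(q^b-1)\,\pi(a,b)=q\,\pi(a-1,b-1),
\end{equation}
which is the Stein equation used by Fulman and Goldstein \cite{FG15}. If $Z'$ is as random as $Z$, we obtain a recursion that computes every moment from the first one.

Making sense of ``as random as'' is the main task, because $Z'$ is neither a closed point nor a uniformly distributed subscheme. We work with random subschemes that are arbitrary at the points of small degree and have a prescribed factorization type elsewhere. We show that this class is asymptotically stable under $Z\mapsto Z'$. The inequality $K\cdot H<0$ enters twice. It makes $\deg Z$ exceed the genus of $C$, so that the Riemann hypothesis for $C$ spreads $M$ evenly over the Picard group. It also ensures that $Z'$ lies on many curves in $|L|$, so that $Z'$ forgets $C$.

The passage from $Z$ to $Z'$ is an elementary biliaison in the sense of Hartshorne \cite{H94}. Yuan \cite{Y15} used the underlying correspondence between ideal sheaves and sheaves on curves to compare motivic classes of moduli spaces on rational surfaces. The separation of closed points by degree follows Poonen \cite{P04}. The recovery of a distribution from its moments is standard in arithmetic statistics; see for instance \cite{HB94}.

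\medskip

\textbf{Organization of the paper.}
Section~\ref{sec:setup} sets up notation and some estimates for curves in $|L|$. Sections~\ref{sec:incidence}, \ref{sec:picard}, and~\ref{sec:recursion} contain the three steps in the proof of Theorems~\ref{thm:plane} and~\ref{thm:main}. Theorems~\ref{thm:betti} and~\ref{thm:theta} are proved in Section~\ref{sec:applications}. Section~\ref{sec:higher} discusses what remains open.

\section{Preliminaries and setup}\label{sec:setup}

Let $X,H,D,L$ be as in Theorem~\ref{thm:main}, with $d$ large. Since $D$ is arbitrary, we may assume that $H$ is very ample. We have $H^1(\cO_X)=H^2(\cO_X)=0$, and dually $H^0(K)=H^1(K)=0$. Let $g$ be the arithmetic genus of the curves in $|L|$. By Riemann--Roch and adjunction,
\begin{equation}\label{eq:mg}
g=h^0(K+L)\asymp d^2,\qquad m-g=-K\cdot L\gg d.
\end{equation}
The degree of a finite scheme is the dimension of its coordinate ring over $\F_q$. For finite $Z\subset X$ we have $h^0(I_Z\otimes L)-h^1(I_Z\otimes L)=m-\deg Z$.

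\subsection{Curves in $|L|$}

For nonzero $f\in H^0(L)$, let $C_f$ be its divisor. Let $n_j(\cdot)$ denote the number of closed points of degree $j$. We will use the estimates
\begin{align}
n_j(X)&=\frac{q^{2j}}{j}\bigl(1+O(q^{-j/2})\bigr),\label{eq:LW}\\
n_j(C_f)&=O(dq^j/j),\label{eq:trivial}\\
n_j(C_f)&=\frac{q^j}{j}\bigl(1+O(d^2q^{-j/2})\bigr)\quad\text{if $C_f$ is geometrically integral}.\label{eq:weil}
\end{align}
They follow from the Lang--Weil estimate \cite{LW54}, B\'ezout's theorem, and the Weil bound for singular curves \cite{AP96}, respectively. A geometrically integral $C_f$ has at most $g$ singular geometric points.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item There is a constant $d_0$ such that $H^0(L)\to H^0(L|_T)$ is surjective for every finite subscheme $T$ of degree at most $d-d_0$.
\item The proportion of $f\in H^0(L)$ for which $C_f$ is not geometrically integral is $O(q^{-d})$.
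\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the base change of $X$ to $\overline{\F}_q$. Choose $d_0$ so that $D+d_0H$ is globally generated. Over $\overline{\F}_q$ it has a section that vanishes nowhere on $T$. The sections of $(d-d_0)H$ surject onto $T$ by \cite[Lemma 2.1]{P04}, and (a) follows.

Let $B$ be an effective divisor of degree $\delta=B\cdot H\geq1$. Restricting repeatedly to a smooth curve in $|H|$ gives
\[
h^0(B)\leq\sum_{0\leq i\leq\delta/H^2}(\delta-iH^2+1)=\frac{\delta^2}{2H^2}+O(\delta).
\]
The geometric Picard group is finitely generated, and by Kleiman's criterion only $O(\delta^{O(1)})$ of its elements are effective of degree $\delta$. Hence there are at most $Q^{\delta^2/2H^2+O(\delta)}$ effective divisors of degree $\delta$ over any finite extension $\F_Q$.

Put $\Delta=L\cdot H$, so that $m=\Delta^2/2H^2+O(d)$. The number of sums $C_1+C_2$ over $\F_q$, with degrees $\delta\leq\Delta-\delta$, is at most $q^{m-\delta\Delta/2H^2+O(d)}$. This is at most $q^{m-2d}$ once $\delta$ exceeds a suitable constant. For smaller $\delta$ there are finitely many choices of $C_1$, and by the proof of (a) each imposes at least $d-d_0$ conditions on $f$. Finally, an integral curve with $k\geq2$ geometric components is the sum of the conjugates of a divisor of degree $\Delta/k$ over $\F_{q^k}$. There are at most $q^{m/k+O(d)}$ of these. Summing over $\delta$ and $k$ proves (b).
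\end{proof}

\subsection{Small points, cells, and types}

Fix an integer $J$, large in terms of $X$ and $q$. Let $\Sigma$ be the finite set of closed points of $X$ of degree at most $J$, and let
\[
R=\prod_{x\in\Sigma}\widehat{\cO}_{X,x}.
\]
This is a compact ring, with Haar probability measure $\vol$. The letters $Y,Y'$ always denote finite subschemes supported on $\Sigma$, possibly empty. They correspond to the open ideals $I_Y\subseteq R$. A \emph{cell} is a coset $U$ of an open ideal. Fix trivializations of $D$ and $H$ over $R$, and let $V_U$ be the set of $f\in H^0(L)$ whose germ lies in $U$. By Lemma~\ref{lem:basic}(a), $\#V_U=q^m\vol(U)$ for large $d$.

A \emph{type} is a nonempty finite set $\lambda$ of integers greater than $J$, with sum $\|\lambda\|$, such that $\#\lambda\leq(\log\|\lambda\|)^2$. We only consider types that have one element or satisfy $\|\lambda\|=O(d^2)$. Thus $\#\lambda=O(\log^2d)$. Let $\cW_\lambda$ be the set of reduced subschemes consisting of one closed point of degree $j$ for each $j\in\lambda$. In particular, $\cW_{\{r\}}$ is the set of closed points of degree $r$.

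We will let $d\to\infty$ first and $J\to\infty$ afterwards. The notation $o(1)$ refers to $d\to\infty$ with $J$, $D$, and the subschemes $Y$ and cells $U$ held fixed. It is uniform in $\lambda$ and in the curve. We write $\eps$ for any quantity satisfying
\[
|\eps|\leq c/J+o(1),\qquad\text{where $c$ depends only on $X$ and $q$.}
\]
For finite measures on a countable set, $\sigma\approx\tau$ means that $\sum_z|\sigma(z)-\tau(z)|=\eps$.

\begin{definition}
A nonzero section $f$, or its curve $C=C_f$, is \emph{good} if $C$ is geometrically integral, has no singular point of degree in $(J,\sqrt d\,]$, and satisfies
\[
|j\,n_j(C)-q^j|\leq q^{3j/4}\qquad\text{for all }j>J.
\]
We then write $C^\circ$ for the set of smooth points of $C$ outside $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:good}
For every cell $U$, the proportion of good sections in $V_U$ is $1-\eps$.
\end{lemma}

\begin{proof}
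Let $f\in V_U$ be random and let $J<j\leq\sqrt d$. By Lemma~\ref{lem:basic}(a), the events $f(x)=0$ for points $x$ of degree $j$ are pairwise independent and have probability $q^{-j}$. So $n_j(C_f)$ has mean $q^j/j+O(q^{j/2}/j)$, and its variance is at most its mean. By Chebyshev's inequality, the condition on $n_j$ fails with probability $O(jq^{-j/2})$. Likewise, $C_f$ has a singular point of degree $j$ with probability at most $n_j(X)q^{-3j}=O(q^{-j})$. These bounds sum to $O(1/J)$. Lemma~\ref{lem:basic}(b) and \eqref{eq:weil} deal with integrality and with $j>\sqrt d$.
\end{proof}

If $C$ is good, then the number of $W\in\cW_\lambda$ contained in $C$ is
\begin{equation}\label{eq:count W}
\prod_{j\in\lambda}n_j(C)=\bigl(1+O(q^{-J/4})\bigr)\frac{q^{\|\lambda\|}}{\prod_{j\in\lambda}j}.
\end{equation}
All but a proportion $o(1)$ of them lie in $C^\circ$, because the $O(d^2)$ singular points outside $\Sigma$ have degree greater than $\sqrt d$.

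\section{First step: choosing the curve before the points}\label{sec:incidence}

Given a cell $U$ and a type $\lambda$, consider the pairs $(f,W)$ with $0\neq f\in V_U$, $W\in\cW_\lambda$, and $W\subset C_f$. We compare two measures on this set. The measure $\sigma_{U,\lambda}$ gives every pair the mass
\[
\frac{q^{\|\lambda\|}}{\#V_U\cdot\#\cW_\lambda}.
\]
The probability measure $\tau_{U,\lambda}$ first chooses a random good $f\in V_U$, and then a random $W\in\cW_\lambda$ contained in $C_f$.

\begin{proposition}\label{prop:incidence}
\begin{enumerate}[(a)]
\item The total mass of $\sigma_{U,\lambda}$ is at most $1+o(1)$. Consequently, if $W\in\cW_\lambda$ is random, $Z=Y\sqcup W$, and $u=m-\deg Z$, then
\begin{equation}\label{eq:first moment}
\EE\bigl(q^{h^0(I_Z\otimes L)}-1\bigr)\leq q^u(1+o(1)),\qquad
\EE\,q^{h^1(I_Z\otimes L)}\leq1+q^{-u}+o(1).
\end{equation}
\item We have $\sigma_{U,\lambda}\approx\tau_{U,\lambda}$.
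\item If $m-\|\lambda\|\to\infty$, then under either measure the law of $W$ is $\approx$ the uniform law on $\cW_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $f$-marginal of $\sigma_{U,\lambda}$ has density
\[
G(f)=\prod_{j\in\lambda}\frac{q^j\,n_j(C_f)}{n_j(X)}
\]
with respect to the uniform measure on $V_U$. By \eqref{eq:LW} and \eqref{eq:trivial} we have $G(f)\leq\exp(O(\log^3d))$. So by Lemma~\ref{lem:basic}(b), the curves that are not geometrically integral contribute $o(1)$ to the total mass. For the other curves, the factors with $j>\sqrt d$ have product $1+o(1)$ by \eqref{eq:weil}. The remaining degrees have sum $O(\sqrt d\log^2d)$, so by Lemma~\ref{lem:basic}(a) the product of the remaining factors has mean exactly $1$ over $V_U$ (with $C_0=X$). This bounds the mass. For $U=I_Y$ the mass equals $q^{-u}\EE(q^{h^0(I_Z\otimes L)}-1)$, and \eqref{eq:first moment} follows.

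For good $f$ we have $G(f)=1+O(q^{-J/4})$, and the two measures give $W$ the same conditional law. By Lemma~\ref{lem:good}, the restriction of $\sigma_{U,\lambda}$ to good $f$ is therefore $\approx\tau_{U,\lambda}$. By (a), the rest of $\sigma_{U,\lambda}$ has mass $\eps$. This proves (b).

For (c), let $U$ be a coset of $I_Y$. By \eqref{eq:first moment}, the map $H^0(L)\to H^0(L|_{Y\sqcup W})$ is surjective for all but a proportion $o(1)$ of the $W\in\cW_\lambda$. For each such $W$, exactly $q^{-\|\lambda\|}\#V_U$ elements of $V_U$ vanish on $W$, so its mass under $\sigma_{U,\lambda}$ is $(1-o(1))/\#\cW_\lambda$. By (a), the other $W$ have total mass $o(1)$. Part (b) transfers the result to $\tau_{U,\lambda}$.
\end{proof}

\section{Second step: line bundles on good curves}\label{sec:picard}

In this section $C=C_f$ is a good curve. We cannot restrict to smooth curves, since the singular ones make up a positive proportion of $|L|$.

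\subsection{Effective divisors}

Let $N_\ell$ be the number of effective divisors of degree $\ell$ on $C^\circ$, and put $\kappa_0=\exp(-\sum_{j\leq J}1/j)$.

\begin{lemma}\label{lem:divisors}
\begin{enumerate}[(a)]
\item There is a number $\kappa=\kappa(C)=(1+\eps)\kappa_0$ such that
\[
w(\ell):=\frac{N_\ell}{\kappa q^\ell}=1+O_J(q^{-\ell/8})\qquad\text{for all }\ell\geq0.
\]
\item For $\ell\asymp d^2$ there is a probability distribution $\theta_\ell$ on the types with $\|\lambda\|=\ell$, independent of $C$, with the following property. The law of a random effective divisor of degree $\ell$ on $C^\circ$ is $\approx$ the law obtained by drawing $\lambda$ from $\theta_\ell$ and then choosing a random $W\in\cW_\lambda$ contained in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\#C^\circ(\F_{q^j})=0$ for $j\leq J$, and $\#C^\circ(\F_{q^j})=q^j+O(q^{3j/4})$ for $j>J$. Hence
\[
(1-qz)\sum_{\ell\geq0}N_\ell z^\ell=\exp\Bigl(-\sum_{j\leq J}\frac{(qz)^j}{j}+\sum_{j>J}\frac{O(q^{3j/4})}{j}z^j\Bigr).
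\]
This function is holomorphic for $|z|<q^{-3/4}$ and is $O_J(1)$ on $|z|=q^{-7/8}$. Let $\kappa$ be its value at $1/q$. Cauchy's formula gives (a).

For (b), take $\theta_\ell(\lambda)$ proportional to $1/\prod_{j\in\lambda}j$. By (a) and \eqref{eq:count W}, it suffices to show that these numbers have sum $(1+\eps)\kappa_0$. The sum is the probability that a random permutation of $\ell$ letters has at most $\log^2\ell$ cycles, whose lengths are distinct and greater than $J$. The probability $p_\ell$ that all cycles are longer than $J$ is the coefficient of $z^\ell$ in $(1-z)^{-1}\exp(-\sum_{j\leq J}z^j/j)$, so it tends to $\kappa_0$. The probability that in addition two cycles have the same length is at most
\[
\sum_{J<j\leq\ell/2}\frac{p_{\ell-2j}}{2j^2}\leq\frac{\kappa_0}{J}+o(1).
\]
Finally, the expected number of cycles is $O(\log\ell)$, so there are more than $\log^2\ell$ of them with probability $o(1)$.
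\end{proof}

We set $w(\ell)=0$ for $\ell<0$.

\subsection{Local biliaison}

Let $f\in I_Y$ be any nonzerodivisor of $R$. Choose $\alpha$ according to Haar measure in the compact group $\Hom_R(I_Y/(f),R/(f))$. Let $p_Y(f,Y')$ be the probability that the preimage in $R$ of the image of $\alpha$ is $I_{Y'}$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item We have $\sum_{Y'}p_Y(f,Y')=1$.
\item For each $Y'$ there is an open ideal $U_0$ such that $p_Y(f,Y')$ depends only on $f$ modulo $U_0$.
\item If $I_Y$ can be generated by $e\geq2$ elements, then $p_Y(f,Y')>0$ for some $f$ and some $Y'$ whose ideal can be generated by $e-1$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat each factor of $R$ separately. So assume that $(R,\fm)$ is local and that $I=I_Y$ needs exactly $e\geq1$ generators. By the Hilbert--Burch theorem, $I$ is presented by an $e\times(e-1)$ matrix $\Psi$ over $\fm$, and the corresponding generators $g_1,\dots,g_e$ may be taken to be its signed maximal minors. Write $f=\sum c_ig_i$ and $\Phi=(\Psi\mid\mathbf c)$, where $\mathbf c$ is the column of the $c_i$. Then $f=\det\Phi$ and $I/(f)=\operatorname{coker}\Phi$.

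A homomorphism $I/(f)\to R/(f)$ is given by a row $\mathbf y$ with $\mathbf y\Phi=f\mathbf v$ for some row $\mathbf v\in R^e$, that is, $\mathbf y=\mathbf v\adj\Phi$. Taking $\mathbf v$ at random therefore produces a Haar distributed $\alpha$. The preimage of its image is the ideal $I'$ generated by $f$ and the entries of $\mathbf y$. By Cramer's rule, $I'$ is the ideal of maximal minors of the matrix obtained by appending the row $\mathbf v$ to $\Phi$.

Let $\varpi$ be a prime factor of $f$. Since $I$ is open, some $g_i$ is not divisible by $\varpi$. The entry $y_i$ equals $v_eg_i$ plus a term independent of $v_e$. As $R/(\varpi)$ is an infinite domain, $y_i$ is almost surely not divisible by $\varpi$. Hence $I'$ almost surely lies in no prime of height one, so it is open. This proves (a).

By Nakayama's lemma, whether $I'=I_{Y'}$ depends only on $\mathbf c$ and $\mathbf v$ modulo $\fm I_{Y'}$. So (b) holds with $U_0=\fm I_{Y'}I$.

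For (c), take $f=1$ if $I=R$. Otherwise $e\geq2$, and we take $f=g_1$ and $\mathbf c=(1,0,\dots,0)^{\mathrm t}$. With positive probability $v_1$ is a unit. The enlarged matrix then has rank $2$ modulo $\fm$. Thus $I'$ is the ideal of maximal minors of an $(e-1)\times(e-2)$ matrix, which is generated by $e-1$ elements.
\end{proof}

\subsection{Maps to the dualizing sheaf}

Now let $f\in I_Y$ be good, and write $I=I_{Y/C}$ and $h=\#\Pic^0(C)$. Fix $\chi\in\ZZ$. There are $h$ line bundles $A$ on $C$ for which $M=I\otimes A$ has Euler characteristic $\chi$. A nonzero map $\xi\colon M\to\omega_C$ is injective. Its image is $I_{Z_\xi/C}\otimes\omega_C$ for a subscheme $Z_\xi$ of degree $g-1-\chi$. Define a measure on subschemes by
\[
\Xi_f=\frac{q^\chi}{h}\sum_A\sum_{\xi\neq0}\delta_{Z_\xi}.
\]

We compute it by separating $C^\circ$ from the other points. Let $\widehat{\cO}$ and $\widehat I$ be the products of the completions of $\cO_C$ and $I$ at the points of $C\setminus C^\circ$. The group $\Gamma=\Hom(\widehat I,\widehat{\cO})$ is compact and open in the total ring of fractions of $\widehat{\cO}$, which is a finite product of local fields. Almost every $\alpha\in\Gamma$ is invertible in this ring. The ideal $\alpha\widehat I$ then defines a finite subscheme $Z(\alpha)$ of $C$. Put $\ell(\alpha)=g-1-\chi-\deg Z(\alpha)$.

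\begin{lemma}\label{lem:mass}
Let $\alpha\in\Gamma$ be Haar distributed, and let $E$ be a random effective divisor of degree $\ell(\alpha)$ on $C^\circ$. Then
\[
\Xi_f=\EE\bigl[w(\ell(\alpha))\,\delta_{Z(\alpha)\sqcup E}\bigr].
\]
Moreover, $h=O_J(q^g)$.
\end{lemma}

\begin{proof}
The pairs $(A,\xi)$ map $(q-1)$-to-one onto the invertible fractional ideals $\mathfrak a$ for which $\mathfrak aI$ is an ideal of colength $g-1-\chi$ in $\cO_C$. Here $\mathfrak a\cong A\otimes\omega_C^{-1}$, and $\mathfrak aI$ is the ideal of $Z_\xi$. Factor $\mathfrak a=\mathfrak b(-E)$, where $E$ is an effective divisor on $C^\circ$ and $\mathfrak b$ is trivial on $C^\circ$. By weak approximation, the possible $\mathfrak b$ correspond to the orbits $\alpha\widehat{\cO}^\times$ of invertible elements $\alpha\in\Gamma$.

Multiplication by $\alpha$ scales Haar measure by $q^{\deg Y-\deg Z(\alpha)}$. So the orbit of $\alpha$ has probability $\gamma q^{-\deg Z(\alpha)}$, where $\gamma>0$ depends only on $C$ and $Y$. For this orbit there are $\kappa q^{\ell(\alpha)}w(\ell(\alpha))$ choices of $E$. Therefore
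\[
\Xi_f=\frac{(q-1)\kappa q^{g-1}}{\gamma h}\,\EE\bigl[w(\ell(\alpha))\,\delta_{Z(\alpha)\sqcup E}\bigr].
\]
The constant in front does not depend on $\chi$. To evaluate it, let $\chi\to-\infty$ with $C$ fixed. Eventually $h^0(M)=0$ for all $A$, and Serre duality shows that $\Xi_f$ has mass $q^\chi(q^{-\chi}-1)$, which tends to $1$. By Lemma~\ref{lem:divisors}(a) and dominated convergence, $\EE\,w(\ell(\alpha))\to1$. So the constant is $1$.

When $Y$ is empty, $\gamma=\prod_{x\in C\setminus C^\circ}(1-q^{-\deg x})\gg_J1$. Hence $h=(q-1)\kappa q^{g-1}/\gamma=O_J(q^g)$.
\end{proof}

The part of $Z(\alpha)$ supported on $\Sigma$ has law $p_Y(f,\cdot)$. The rest of $Z(\alpha)$ is empty with probability $1-o(1)$. Indeed, at each of the $O(d^2)$ singular points $x\notin\Sigma$, the component of $\alpha$ is a unit with probability $1-q^{-\deg x}\geq1-q^{-\sqrt d}$.

\subsection{Equidistribution in the Picard group}

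\begin{lemma}\label{lem:equi}
Suppose that $\|\lambda\|-g\gg d$. Let $W$ be a random element of $\cW_\lambda$ contained in $C^\circ$. Then the law of $\cO_C(W)$ is within $o(1)$, in total variation, of the uniform law on $\Pic^{\|\lambda\|}(C)$.
\end{lemma}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$, of genus $\widetilde g$. The conductor of $C$ is a divisor of degree $2(g-\widetilde g)$ on $\widetilde C$ \cite[Chapter IV]{S88}, and $\Pic(C)$ is a quotient of the ray class group with this modulus. Extend a nontrivial character of $\Pic^0(C)$ to a character $\psi$ of $\Pic(C)$ of finite order. By Weil's theorem \cite[Chapter 9]{R02}, the $L$-function of $\psi$ is a polynomial of degree at most $2g-2$ whose inverse roots have absolute value $\sqrt q$. The places of $\widetilde C$ outside $C^\circ$ have total degree $O(d^2)$. Hence
\[
\sum_{x\in C^\circ,\ \deg x=j}\psi(x)=O(d^2q^{j/2}/j).
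\]
The points of $W$ are independent, and $n_j(C^\circ)\gg q^j/j$ for $j>J$. It follows that
\[
|\EE\,\psi(W)|\leq\exp(O(\log^3d))\,q^{-\|\lambda\|/2}.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the square of the $\ell^1$ distance to the uniform law is at most $h\exp(O(\log^3d))q^{-\|\lambda\|}$. This is $o(1)$, since $h=O_J(q^g)$.
\end{proof}

\section{Third step: the Stein recursion}\label{sec:recursion}

Fix $u\in\ZZ$. We define two kinds of probability measures on $\ZZ_{\geq0}$.
\begin{itemize}
\item If $\deg Y+\|\lambda\|=h^0(L)-u$, let $\nu_{L,Y,\lambda}$ be the law of $h^0(I_{Y\sqcup W}\otimes L)$ for a random $W\in\cW_\lambda$.
\item If $U\subseteq I_Y$ is a cell, let $\rho_{L,Y,U}$ be the law of $h^0(M)$. Here $f\in V_U$ is a random good section, $C=C_f$, and $M=I_{Y/C}\otimes A$, where $A$ is random among the line bundles with $\chi(M)=u-1$.
\end{itemize}

\begin{proposition}\label{prop:step}
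As measures in the variable $a\geq0$, we have
\begin{align}
q^{-u}(q^{a+1}-1)\,\nu_{L,Y,\lambda}(a+1)&\approx\rho_{L,Y,I_Y}(a),\label{eq:down}\\
(q^a-q^{u-1})\,\rho_{L,Y,U}(a)&\approx\nu'(a),\label{eq:up}
\end{align}
where $\nu'$ is a convex combination of measures $\nu_{K+L,Y',\lambda'}$ with $Y'$ in a finite set independent of $d$.
\end{proposition}

\begin{proof}
Put $Z=Y\sqcup W$. The left side of \eqref{eq:down} is the $\sigma_{I_Y,\lambda}$-mass of the pairs $(f,W)$ with $h^0(I_Z\otimes L)=a+1$. By Proposition~\ref{prop:incidence}(b), we may use $\tau_{I_Y,\lambda}$ instead. We may also assume that $W\subset C^\circ$, where $C=C_f$. Consider the exact sequence
\[
0\longrightarrow\cO_X\xrightarrow{\ f\ }I_Z\otimes L\longrightarrow M\longrightarrow0,\qquad M=I_{Y/C}\otimes L(-W).
\]
It gives $h^0(M)=h^0(I_Z\otimes L)-1$ and $\chi(M)=u-1$. By \eqref{eq:mg} we have $\|\lambda\|-g\gg d$, so Lemma~\ref{lem:equi} shows that $L|_C(-W)$ is asymptotically uniform in its degree. This proves \eqref{eq:down}.

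For \eqref{eq:up}, take $\chi=u-1$ in Lemma~\ref{lem:mass}. If $h^0(M)=a$, then by Serre duality there are $q^{a-u+1}-1$ nonzero maps $\xi\colon M\to\omega_C$. For each of them, $Z_\xi$ has degree $g-u=h^0(K+L)-u$, and adjunction gives an exact sequence
\[
0\longrightarrow K\xrightarrow{\ f\ }I_{Z_\xi}\otimes(K+L)\longrightarrow M\longrightarrow0.
\]
Hence $h^0(I_{Z_\xi}\otimes(K+L))=a$. So the left side of \eqref{eq:up} is the image of $\EE_f\,\Xi_f$ under the map $Z'\mapsto h^0(I_{Z'}\otimes(K+L))$, where $f$ is a random good element of $V_U$.

Let $B=B(J)\geq1$ be an upper bound for $w$ on all good curves. Almost every element of $U$ is a nonzerodivisor. So by Lemma~\ref{lem:local}(a) and monotone convergence, there is a finite set $\cY$ such that $\sum_{Y'\in\cY}p_Y(\cdot,Y')$ has mean at least $1-1/(JB)$ on $U$. By Lemma~\ref{lem:local}(b), we can divide $U$ into finitely many cells $U'$, on each of which $p_Y(\cdot,Y')$ takes a constant value $p(U',Y')$ for every $Y'\in\cY$. These choices do not depend on $d$.

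By Lemma~\ref{lem:good}, $\Pr(f\in V_{U'})\leq2\vol(U')/\vol(U)$. Therefore the terms of Lemma~\ref{lem:mass} with $Z(\alpha)\notin\cY$ contribute mass at most $2/J+o(1)$ to $\EE_f\,\Xi_f$. In the other terms $\ell(\alpha)=g-O(1)$, so $w(\ell(\alpha))=1+o(1)$. Now Lemma~\ref{lem:divisors}(b) gives
\[
\EE_f\,\Xi_f\approx\sum_{U'}\sum_{Y'\in\cY}\Pr(f\in V_{U'})\,p(U',Y')\sum_{\lambda'}\theta_{g-u-\deg Y'}(\lambda')\,\Lambda_{U',Y',\lambda'},
\]
where $\Lambda_{U',Y',\lambda'}$ is the law of $Y'\sqcup W$ when $(f,W)$ is drawn from $\tau_{U',\lambda'}$. The coefficients have sum $1-\eps$.

By \eqref{eq:mg}, $m-\|\lambda'\|=m-g+O(1)\to\infty$. So Proposition~\ref{prop:incidence}(c) allows us to replace $W$ by a random element of $\cW_{\lambda'}$ in each term. Normalizing the coefficients gives \eqref{eq:up}.
\end{proof}

Composing the two halves of Proposition~\ref{prop:step} leads to the operator
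\[
(\sT\nu)(a)=q^{-1}(q^{a+1}-1)(q^{a+1-u}-1)\,\nu(a+1).
\]
Equation~\eqref{eq:stein} says that $\sT\pi_u=\pi_u$. We need a converse that allows $\sT\nu$ to differ from $\nu$.

\begin{lemma}\label{lem:rigid}
Let $\cN$ be a set of probability measures on $\ZZ_{\geq0}$ such that $\sT\cN\subseteq\cN$, and such that $\sum_aq^a\nu(a)=1+q^u$ for every $\nu\in\cN$. Then every element of $\cN$ equals $\pi_u$.
\end{lemma}

\begin{proof}
Iterating the identity $(q^a-1)\pi_u(a)=q^u\pi_{u-1}(a-1)$ gives
\begin{equation}\label{eq:moments}
\sum_a\binom ak_{\!q}\pi_u(a)=\frac{q^{uk}}{\#\mathrm{GL}_k(\F_q)}.
\end{equation}
The case $k=1$ shows that we may add $\pi_u$ to $\cN$. Put $M_j(\nu)=\sum_aq^{ja}\nu(a)$. If $M_j(\sT\nu)$ is finite, then so is $M_{j+2}(\nu)$, and
\[
q^{j+1}M_j(\sT\nu)=q^{-u}M_{j+2}(\nu)-(1+q^{-u})M_{j+1}(\nu)+M_j(\nu).
\]
Since $M_0$ and $M_1$ are constant on $\cN$, induction shows that every $M_j$ is finite and constant on $\cN$. As $\binom ak_q$ is a polynomial in $q^a$, every $\nu\in\cN$ satisfies \eqref{eq:moments}. Now integrate the inversion formula
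\[
\mathbf 1_{a=j}=\sum_{k\geq j}(-1)^{k-j}q^{\binom{k-j}{2}}\binom kj_{\!q}\binom ak_{\!q}
\]
against $\nu$. The $k$-th term has absolute integral $q^{-k^2/2+O(k)}$, so we may integrate term by term. This gives $\nu(j)=\pi_u(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first keep $u$ fixed and work in the compact space $[0,1]^{\ZZ_{\geq0}}$. For each $J$, consider all limit points of the measures $\nu_{D+dH,Y,\lambda}$ as $d\to\infty$, where $D$ and $Y$ are arbitrary but fixed and $\lambda$ varies with $d$. Let $\cN_J$ be their closed convex hull. We claim that there is a constant $c'=c'(X,q,u)$ such that every $\nu\in\cN_J$ has the following properties, for all $k\geq0$:
\begin{enumerate}[(i)]
\item $1-c'q^{-k}\leq\sum_{a\leq k}\nu(a)\leq1$;
\item $1-c'q^{-k}-c'/J\leq q^{-u}\sum_{a\leq k}(q^a-1)\nu(a)\leq1$;
\item there is $\nu'\in\cN_J$ with $|(\sT\nu)(a)-\nu'(a)|\leq c'q^a/J$ for all $a$.
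\end{enumerate}
Each condition is closed and convex, so it suffices to check it for limit points. Property (i) and the upper bound in (ii) follow from \eqref{eq:first moment}. By \eqref{eq:up}, the measure $\rho_{L,Y,I_Y}$ gives mass $O(q^{-k})$ to the integers $a\geq k$. Together with \eqref{eq:down}, this gives the lower bound in (ii). For (iii), multiply \eqref{eq:down} by $q^a-q^{u-1}$ and apply \eqref{eq:up}. The measures $\nu_{K+L,Y',\lambda'}$ that occur involve the fixed divisor $K+D$ and finitely many $Y'$. By compactness they approach $\cN_J$ uniformly in $\lambda'$, and so do their convex combinations. This proves the claim.

Let $\cN$ be the set of limits of sequences $\nu_i\in\cN_{J_i}$ with $J_i\to\infty$. By (i), its elements are probability measures. By (ii), (iii), and compactness, $\cN$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. Therefore
\begin{equation}\label{eq:collapse}
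\cN=\{\pi_u\}.
\end{equation}
For $r=m-u$, the law of $h^0(I_P\otimes L)$ is $\nu_{L,\emptyset,\{r\}}$. Each of its limit points lies in $\cN_J$ for every large $J$, and hence equals $\pi_u$. Pointwise convergence to a probability measure implies convergence in $\ell^1$.

It remains to consider sequences along which $|u|\to\infty$, where $u=m-r$. Then $\pi_u(\max(u,0))\to1$. If $r\leq d-d_0$, then $h^1(I_P\otimes L)=0$ by Lemma~\ref{lem:basic}(a). Otherwise $\{r\}$ is a type, and \eqref{eq:first moment} shows that $h^0(I_P\otimes L)=\max(u,0)$ with probability tending to $1$. Every sequence has a subsequence along which $u$ is constant or $|u|\to\infty$, so the convergence is uniform in $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
All but a proportion $O(q^{-r})$ of the points of $\bP^2(\F_{q^r})$ have degree exactly $r$, and these map $r$-to-one onto the closed points of degree $r$. By Theorem~\ref{thm:main}, the limit is $\pi_u(\max(u,0))=\eta/\eta_{|u|}$.
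\end{proof}

\section{Applications in the plane}\label{sec:applications}

In this section $X=\bP^2$ and $L=\cO(d)$, so $m-g=3d$.

\subsection{Theta divisors}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Put $u=\chi+1$. By Poonen's theorem \cite[Theorem 1.1]{P04}, the proportion of $f$ for which $C_f$ is smooth tends to $\prod_x(1-q^{-3\deg x})$, where $x$ runs over all closed points. The same product over $x\in\Sigma$ is the proportion of $f$ for which $C_f$ is smooth at $\Sigma$. The ratio of the two products is $1+O(q^{-J})$, and smoothness at $\Sigma$ defines a finite disjoint union of cells $U$. By Lemma~\ref{lem:good}, the law of $h^0(C,A)$ is therefore $\approx$ a convex combination of the measures $\rho_{L,\emptyset,U}$.

Let $\rho$ be a limit point of this law. Apply \eqref{eq:up}, let $J\to\infty$, and use \eqref{eq:collapse}. We find that $\rho$ is a probability measure and that
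\[
(q^a-q^\chi)\rho(a)=\pi_{\chi+1}(a)=(q^a-q^\chi)\pi_\chi(a)\qquad\text{for all }a\geq0.
\]
Thus $\rho(a)=\pi_\chi(a)$ for $a\neq\chi$. Both measures have mass $1$, so they are equal.
\end{proof}

\subsection{Free resolutions}

Let $\cH_r$ be the set of finite subschemes of $\bP^2$ of degree $r$. We recall the following consequence of the cell decomposition of the punctual Hilbert scheme \cite{ES87,G90}; see also \cite{CV08}. The number of subschemes of length $\ell$ supported at a closed point of degree $j$ is the coefficient of $z^\ell$ in $\prod_{i\geq1}(1-q^{j(i-1)}z^i)^{-1}$. For $\ell\geq1$ this is at most $p(\ell)q^{j(\ell-1)}$, where $p$ is the partition function. Multiplying over all closed points gives G\"ottsche's formula
\[
\sum_{r\geq0}\#\cH_r\,z^r=\prod_{i\geq1}\frac1{(1-q^{i-1}z^i)(1-q^iz^i)(1-q^{i+1}z^i)}.
\]
The dominant pole is at $z=q^{-2}$, and so
\begin{equation}\label{eq:hilb}
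\#\cH_r\sim(1-q^{-1})\,\eta^{-3}q^{2r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:betti}(a)]
Let $d$ be the least integer with $u:=\binom{d+2}{2}-r\geq d/4$. Put $u'=\binom{d+1}{2}-r=u-d-1$, so that $u'<d/4$. For large $r$ we have $r-g=3d-u\geq d$. Hence both Proposition~\ref{prop:incidence}(c) and Lemma~\ref{lem:equi} apply to all types with $\|\lambda\|=r-O(1)$. If $\deg Y+\|\lambda\|=r$, let $\beta_{Y,\lambda}$ be the law of the graded Betti numbers of $Y\sqcup W$ for a random $W\in\cW_\lambda$.

\medskip

\noindent\textbf{Reading the Betti numbers on a curve.}
Let $U\subseteq I_Y$ be a cell, draw $(f,W)$ from $\tau_{U,\lambda}$, and put $Z=Y\sqcup W$ and $C=C_f$. By Proposition~\ref{prop:incidence}(c), the law of the Betti numbers of $Z$ is $\approx\beta_{Y,\lambda}$. Let $\mathcal I\subset\cS$ be the homogeneous ideal of $Z$. By \eqref{eq:first moment} in degree $d-1$, all but a proportion $o(1)$ of the $W\in\cW_\lambda$ satisfy $\dim\mathcal I_{d-1}\leq\max(u',0)+d/20$. For these,
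\[
\dim\cS_1\mathcal I_{d-1}\leq3\max(u',0)+3d/20\leq u-d/10.
\]
So the pairs with such a $W$ and with $f\in\cS_1\mathcal I_{d-1}$ have $\sigma_{U,\lambda}$-mass $O(q^{-d/10})$. By Proposition~\ref{prop:incidence}, $f$ is therefore a minimal generator of $\mathcal I$ with probability $1-\eps$.

In that case, the Betti numbers of $\mathcal I$ are those of the module $\mathcal I/(f)=\bigoplus_jH^0(I_{Z/C}(j))$, together with one more generator of degree $d$. They are thus determined by the sheaf $I_{Z/C}$. By Lemma~\ref{lem:equi}, we may replace this sheaf by $I_{Y/C}\otimes A$, where $A$ is random among the line bundles with $\chi(I_{Y/C}\otimes A)=1-g-r$.

\medskip

\noindent\textbf{Changing $Y$.}
Suppose that $p_Y(f_0,Y')>0$ for some $f_0$. By Lemma~\ref{lem:local}(b), there is a cell $U\subseteq I_Y\cap I_{Y'}$ on which $p_Y(\cdot,Y')$ is positive. Let $f\in V_U$ be good. As in the proof of Lemma~\ref{lem:mass}, $I_{Y'/C}=\mathfrak b\,I_{Y/C}$ for an invertible fractional ideal $\mathfrak b$. So $Y$ and $Y'$ lead to the same random sheaf on $C$, and we conclude that $\beta_{Y,\lambda}\approx\beta_{Y',\lambda'}$ for all $\lambda$ and $\lambda'$. This applies in particular when $Y=Y'=\emptyset$. By Lemma~\ref{lem:local}(c) and induction, if $I_Y$ can be generated by $e$ elements, then
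\begin{equation}\label{eq:transfer}
\bigl\|\beta_{Y,\lambda}-\beta_{\emptyset,\{r\}}\bigr\|_1\leq e\,\eps.
\end{equation}

\medskip

\noindent\textbf{Random subschemes.}
Let $Z\in\cH_r$ be random, and write $Z=Y\sqcup W$ with $Y$ the part supported on $\Sigma$. By \eqref{eq:hilb}, a given subscheme $T$ is a union of connected components of $Z$ with probability $O(q^{-2\deg T})$. So the expected number of components of length $\ell$ at points of degree $j$ is $O(p(\ell)q^{-j(\ell-1)}/j)$. Similarly, the expected number of pairs of reduced components of degree $j$ is $O(1/j^2)$. It follows that, with probability $1-\eps$, the scheme $W$ is reduced, its points have distinct degrees, and there are at most $(\log\deg W)^2$ of them. In other words, $W\in\cW_\lambda$ for some type $\lambda$. Given $Y$ and $\lambda$, the scheme $W$ is uniform in $\cW_\lambda$.

The same estimate shows that $Z$ has a component of length greater than $N$ with probability at most $\delta_N$, where $\delta_N$ is independent of $r$ and $J$ and tends to $0$ as $N\to\infty$. Outside this event, $Y$ lies in a finite set and $I_Y$ can be generated by $2N$ elements. By \eqref{eq:transfer}, the distance in the theorem is at most $2\delta_N+N\eps$. Let $r$, then $J$, and then $N$ tend to infinity.
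\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}(b)]
Put $v=t+1-s$. The point $P$ has the Hilbert function of general points if and only if $h^0(I_P(t-1))=0$ and $h^1(I_P(t))=0$. By Theorem~\ref{thm:main}, these events have probabilities $\eta/\eta_s+o(1)$ and $\eta/\eta_v+o(1)$. One of these is $1-o(1)$, since $s+v=t+1$. So $P$ has a resolution of the form \eqref{eq:res} with probability
\begin{equation}\label{eq:generic HF}
\frac{\eta^2}{\eta_s\eta_v}+o(1).
\end{equation}
By part (a), the same is true of a random $Z\in\cH_r$.

We now bound the number of $Z\in\cH_r$ with given $a$ and $b$ by counting Hilbert--Burch matrices, in the manner of Ellingsrud's dimension count \cite{E75}. Write \eqref{eq:res} as $\phi\colon F_1\to F_0$. The graded maps $\phi$ with no nonzero constant entry form a vector space of dimension $3vb+6vs+3as$. The group $\Aut F_0\times\Aut F_1$ acts on this space, and has order
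\[
q^{v^2+a^2+3va}\,\eta_v\eta_a\cdot q^{b^2+s^2+3bs}\,\eta_b\eta_s.
\]
Each $Z$ determines an orbit, and distinct $Z$ determine distinct orbits. The stabilizer of $\phi$ is the automorphism group of the resolution. It maps onto the group $\F_q^\times$ of graded automorphisms of the ideal, and the kernel is in bijection with the $q^{ab}$ homotopies $F_0\to F_1$. Using $b-a=v-s-1$ and $2r=(v+s)(v+s-1)+2s$, we find that the number of such $Z$ is at most
\[
\frac{(1-q^{-1})\,q^{2r-ab}}{\eta_v\eta_s\eta_a\eta_b}.
\]
By \eqref{eq:hilb}, a random $Z$ has this resolution with probability at most
\[
(1+o(1))\,\frac{\eta^2}{\eta_s\eta_v}\,\pi(a,b),
\]
uniformly in $a$ and $b$. The numbers $\pi(a,b)$ with $b-a=t-2s$ have sum $1$. So the sum of these upper bounds agrees with \eqref{eq:generic HF}, and each of them is attained up to $o(1)$. Part (a) transfers the result to $P$.
\end{proof}

\section{Beyond rational surfaces}\label{sec:higher}

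Theorem~\ref{thm:main} leaves the following question open.

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} hold for every smooth, projective, geometrically connected variety of dimension at least $2$, with any ample divisor? In particular, does $\mu(q,n,d,m)$ tend to $\eta$ as $d\to\infty$ for each fixed $n\geq3$?
\end{question}

The main obstacle for our method is Lemma~\ref{lem:equi}, which needs the degree of the point to exceed the genus of the curve through it. On a surface with $K\cdot H>0$, the degree falls short by a multiple of $d$. In $\bP^n$ with $n\geq3$, the curve cut out by $n-1$ forms of degree $d$ has genus about $(n-1)d^n/2$, whereas $m$ is about $d^n/n!$. In both cases there are too few closed points of degree $m$ to fill the Picard group, so a further idea is needed.

\end{document}
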